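\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\msr}[1]{\textup{MSR-$#1$}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{\bf The approximation threshold of maximal strip recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximal Strip Recovery (\msr{d}) asks for the largest set of gene markers
that forms common syntenic blocks in $d$ genomic maps once all other markers are deleted.
The best known approximation ratio is $2d$,
and Jiang proved a lower bound of $\Omega(d/\log d)$.
Recent results on multidimensional matching raise the lower bound to
$(\frac14-o(1))d$ under randomized reductions
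and to $(\frac18-o(1))d$ under deterministic reductions.
We double both bounds, to $d/2-4$ and $d/4-4$ respectively,
even when all markers are distinct and positive.
We also give a polynomial-time $(\frac12+o(1))d$-approximation for maps without duplicate markers.
Thus the approximation threshold of \msr{d} is $(\frac12+o(1))d$
unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
In addition, we improve the explicit lower bounds for \msr{2}, \msr{3}, and \msr{4},
and obtain the same threshold for unweighted independent set in $d$-interval graphs.
\end{abstract}

\section{Introduction}

Genomes are compared through their syntenic blocks,
that is, runs of gene markers whose order has been conserved.
Errors in the genomic maps break these runs apart,
so one tries to restore them by discarding some markers.
Formally, a genomic map is a sequence of markers, each with a positive or negative sign.
Given one subsequence of each of $d$ maps,
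a \emph{strip} is a maximal string of two or more markers
that occurs contiguously in every subsequence,
either as it is or reversed with all signs flipped.
\emph{Maximal Strip Recovery} (\msr{d}) is the problem of choosing the subsequences
so as to maximize the total length of the strips.
For example, in the two maps
$$
1\quad 2\quad 3\quad 4\quad 5\quad 6
\qquad\text{and}\qquad
{-6}\quad 2\quad {-5}\quad 1\quad 3\quad {-4},
$$
deleting the markers $2$ and $4$ leaves the strips
$\langle 1,3\rangle$ and $\langle 5,6\rangle$, of total length $4$.
Throughout this paper no map contains a marker twice.
Our lower bounds hold for the \emph{basic version}, in which moreover all signs are positive:
\begin{description}
\item{INSTANCE:} $d$ permutations of a common set of markers.
\item{QUESTION:} Find a largest set of markers such that,
in the $d$ subsequences that it induces, every marker belongs to a strip.
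\end{description}

Zheng, Zhu, and Sankoff~\cite{ZZS07} posed the problem for two maps.
Chen, Fu, Jiang, and Zhu~\cite{CFJZ09} extended it to $d$ maps
and derived a $2d$-approximation from the algorithm of
Bar-Yehuda et~al.~\cite{BHN06} for $d$-interval graphs.
Jiang~\cite{Ji09} made this algorithm polynomial for unbounded $d$.
His main theorem states that the basic versions of \msr{2}, \msr{3}, \msr{4}, and \msr{d}
are NP-hard to approximate within
$1.000431$, $1.002114$, $1.010661$, and $\Omega(d/\log d)$, respectively.
See~\cite{BFJR12} for algorithms for variants of the problem.

Jiang's asymptotic bound comes from an approximation-preserving reduction from
$k$-Dimensional Matching to \msr{(k+2)}, together with the hardness result of~\cite{HSS06}.
Every later bound for matching therefore carries over to \msr{d}.
Under randomized reductions, the hardness factor for matching was raised to about
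$k/12$ by Lee, Svensson, and Thiery~\cite{LST25},
to about $k/8$ by Minzer and Zheng~\cite{MZ25},
and to about $k/4$ by Hajiaghayi and Mittal~\cite{HM26} and by Hu et~al.~\cite{HMW26}.
Hu et~al.\ also obtained about $k/8$ by a deterministic reduction.
To our knowledge, the resulting factors $(\frac14-o(1))d$ and $(\frac18-o(1))d$
are the best previous lower bounds for \msr{d}.
The first of them cannot be improved along this route,
because~\cite{HM26,HMW26} also give $(\frac14+o(1))k$-approximations for matching.

Our main result doubles both factors and improves all four bounds of Jiang's theorem:

\begin{theorem}\label{thm:hard}
The following hold even if all markers are distinct and positive in each map.
\begin{enumerate}
\item[\textup{(1)}]
\msr{d} is NP-hard under randomized reductions to approximate
within any constant less than $d/2-4$.
For odd $d\ge5$ the same holds with $(d+1)/4$ in place of $d/2-4$.
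\item[\textup{(2)}]
\msr{d} is NP-hard to approximate within any constant less than $d/4-4$.
\item[\textup{(3)}]
\msr{2}, \msr{3}, and \msr{4} are NP-hard to approximate within
$1.00325$, $1.01066$, and $1.02155$, respectively.
\end{enumerate}
\end{theorem}

The leading constant in part~(1) is the correct one:

\begin{theorem}\label{thm:alg}
For every $\epsilon>0$ there is a number $d_0=2^{O(1/\epsilon)}$ such that
\msr{d} with $d\ge d_0$ has a deterministic polynomial-time $(\frac12+\epsilon)d$-approximation.
The markers may be signed, and $d$ may be part of the input.
\end{theorem}

For a constant $d$ we may take $\epsilon=O(1/\log d)$.
Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$,
the best ratio achievable for \msr{d} in polynomial time lies between
$d/2-4$ and $d/2+O(d/\log d)$.

Both proofs pass through independent sets of intervals, and they also give:

\begin{theorem}\label{thm:int}
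Parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:hard}, and Theorem~\ref{thm:alg},
also hold for unweighted Maximum Independent Set in $d$-interval graphs
and in $d$-track interval graphs, given with their representations.
\end{theorem}

The factor of two in Theorem~\ref{thm:hard} comes from a gadget in Section~\ref{sec:fan}.
It forces $D$ labels to agree using only $D/2+2$ maps,
whereas the matching gadgets of~\cite{LST25,HM26} use about $D$ coordinates.
Several other ingredients come from earlier work.
The encoding of an interval by two markers, and the use of linear forests, are from~\cite{Ji09}.
The random degree reduction in Section~\ref{sec:rand} is a variant of those in~\cite{Tr01,LM24,MZ24}.
In Section~\ref{sec:det} we give each end of a constraint two variables instead of one,
an idea suggested by the two coordinate blocks per endpoint
in the deterministic reduction of~\cite{HMW26}.
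Our algorithm follows the scheme of~\cite{HM26,HMW26}:
solve a linear program with local configurations,
then repeatedly select a small independent set whose neighborhood costs little potential.
Their guarantees are for graphs without large induced stars.
The conflict graphs of \msr{d} contain arbitrarily large induced stars,
so we give a rounding that needs only a bound on the average degree.

Section~\ref{sec:pre} collects definitions and the results that we cite.
Section~\ref{sec:small} turns interval families into genomic maps
and proves part~(3) of Theorem~\ref{thm:hard}.
Section~\ref{sec:large} proves parts (1) and~(2).
Sections \ref{sec:alg} and~\ref{sec:more} prove Theorems \ref{thm:alg} and~\ref{thm:int},
and Section~\ref{sec:remarks} lists what remains open.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$.
If a problem is NP-hard to approximate under randomized reductions,
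then a polynomial-time approximation for it implies $\mathrm{NP}\subseteq\mathrm{BPP}$.

\paragraph{Adjacencies.}
An \emph{adjacency} of a solution is a pair of consecutive markers of a strip.
A solution of total strip length $l$ has at least $l/2$ adjacencies.
A \emph{gap} of a map is the space between two consecutive markers of the map.
No marker of a solution lies between the two markers of an adjacency in any map,
so each gap is spanned by at most one adjacency.

\paragraph{Interval families.}
A \emph{$d$-track family} $\F$ is a set of items,
each having one closed interval (possibly a point) on each of $d$ separate lines, called tracks.
A set of items is \emph{independent} if their intervals are pairwise disjoint on every track,
and $\alpha(\F)$ is the maximum size of such a set.
A \emph{component} of a track is a connected component of its interval graph.
The family is \emph{separated} if no two items lie in a common component on all $d$ tracks.
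Adding one or more tracks with pairwise disjoint intervals
makes any family separated and does not change its independent sets.

\paragraph{Hard problems.}
A \emph{game} consists of a bipartite multigraph with edge set $F$, a label set $[R]$,
and for each edge a relation listing the \emph{consistent} pairs of labels for its two ends.
Its value is the largest fraction of edges that one labeling of the vertices makes consistent.
We use the following results.
\begin{description}
\item[(H1)]
Maximum Independent Set is NP-hard to approximate within $1.010661$ in graphs of maximum degree~$3$,
and within $1.0215517$ in graphs of maximum degree~$4$~\cite{CC06};
these are the constants used in~\cite{Ji09}.
\item[(H2)]
For every $\epsilon>0$ there are arbitrarily large constants $R$ for which it is NP-hard
to distinguish games with label set $[R]$ of value at least $1-\epsilon$
from those of value at most $R^{\epsilon-1}$~\cite{MZ24}.
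\item[(H3)]
For every $\gamma>0$ there is a constant $C$ for which it is NP-hard
to distinguish games of value at least $1-\gamma$ from games of value at most $\gamma$,
where $R$ and all degrees are at most $C$,
and on every edge each label of either end is consistent with at most two labels of the other end.
This is the $2$-to-$1$ Games Theorem with imperfect completeness~\cite{DKK18,KMS23};
for the unweighted bounded-degree form see~\cite[Theorem~2.1]{KM26}.
\end{description}

\paragraph{Linear forests.}
A linear forest is a disjoint union of paths.
It can be represented on one track, with the paths as components.
The edges of a graph of maximum degree $3$ (resp.~$4$) can be partitioned
into two (resp.\ three) linear forests in polynomial time~\cite{AEH80,AEH81}.

\section{Lower bounds for \msr{2}, \msr{3}, and \msr{4}}\label{sec:small}

\subsection{Reduction from separated families to \msr{d}}

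Markers of different items may form unintended strips.
We make such strips negligible by interleaving many copies of the instance.

\begin{lemma}\label{lem:copy}
Let $d\ge2$. If the basic version of \msr{d} has a polynomial-time $r$-approximation,
then for every constant $r'>r$, Maximum Independent Set in separated $d$-track families
has a polynomial-time $r'$-approximation.
\end{lemma}

\begin{proof}
Let $\F$ be a separated family of $n\ge1$ items, and let $c$ be a positive integer.
Perturb the intervals so that all endpoints are distinct and no intersection changes.
For each item and each $\kappa\in[c]$ create a left marker and a right marker,
which form \emph{copy $\kappa$} of the item.
For a component $Z$ of a track,
let $w_\kappa(Z)$ list the markers of copy $\kappa$ of the items in $Z$
in the order of the corresponding endpoints.
Map $i$ has one \emph{block} for each component $Z$ of track $i$, in any order.
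The block is
$$
w_1(Z)\,w_2(Z)\cdots w_c(Z)\quad\text{if } i=1,
\qquad\qquad
w_c(Z)\cdots w_2(Z)\,w_1(Z)\quad\text{if } i\ge2 .
$$

Keep all $c$ copies of a maximum independent set.
The two markers of each kept copy are then consecutive in every subsequence,
so the optimum is at least $2c\,\alpha(\F)$.

Conversely, take a solution of total strip length $l$.
Each map has fewer than $n$ gaps between blocks.
Hence at least $l/2-dn$ adjacencies have both markers in a single block in every map.
Since $\F$ is separated, the two markers of such an adjacency belong to the same item.
They also belong to the same copy:
otherwise maps $1$ and $2$ would list them in opposite orders,
which is impossible for a strip when all signs are positive.
So some copy $\kappa$ has at least $(l/2-dn)/c$ items whose two markers form an adjacency.
These items are independent, because if two intervals intersect,
then an endpoint of one lies between the endpoints of the other.

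An $r$-approximate solution thus yields an independent set of size at least $\alpha(\F)/r-dn/c$.
Since $\alpha(\F)\ge1$, it suffices to take $c=\lceil dn/(1/r-1/r')\rceil$.
\end{proof}

\subsection{Reductions from bounded-degree independent set}

A graph of maximum degree $3$ is the union of two linear forests.
With one extra track it is represented by a separated $3$-track family.
Likewise a graph of maximum degree $4$ is represented by a separated $4$-track family.
The bounds for \msr{3} and \msr{4} follow from (H1) and Lemma~\ref{lem:copy}.

For \msr{2}, let $G$ have $n$ vertices, maximum degree $3$, and independence number $\alpha$.
We may assume that no component of $G$ is $K_4$, so $\alpha\ge n/3$ by Brooks' theorem.
Partition the edges into linear forests $E_1$ and $E_2$ with $|E_2|\le|E_1|$.
Then $s=|E_2|\le 3n/4\le 9\alpha/4$.
Obtain $G'$ by replacing each edge of $E_2$ by a path of three edges.
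Then $G'$ has independence number $\alpha+s$,
and an independent set of size $a$ in $G'$ gives one of size at least $a-s$ in $G$.

Represent $E_1$ and the middle edges of the new paths on track~$1$,
and the outer edges of the new paths on track~$2$.
Both edge sets are linear forests.
A component of track~$2$ consists of one vertex of $G$
and at most two new vertices from different paths.
These lie in different components of track~$1$, so the family is separated.
An $r$-approximation for $G'$ gives an independent set in $G$ of size at least
$$
\frac{\alpha+s}{r}-s\ \ge\ \Bigl(1-\frac{13}{4}\Bigl(1-\frac1r\Bigr)\Bigr)\alpha .
$$
For $r\le1.003255$ this is at least $\alpha/1.010661$.
By (H1) and Lemma~\ref{lem:copy}, part~(3) of Theorem~\ref{thm:hard} follows.

\section{An asymptotically tight lower bound for \msr{d}}\label{sec:large}

A \emph{$(k,D)$-system} has $k$ groups of $N$ variables each,
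with labels in a set $[R]$ of constant size, and $DN$ constraints.
Each constraint is a relation on $k$ variables, one from each group.
The constraints are colored with colors in $[D]$
so that every variable occurs in exactly one constraint of each color.
The value $\val(\Psi)$ of a system $\Psi$
is the maximum \emph{number} of constraints satisfied by one assignment.
We first encode systems by intervals.
We then prove a hardness gap of $D/2$, for $k=2$ by a randomized reduction
and for $k=4$ by a deterministic one.

\subsection{Reduction from $(k,D)$-systems to interval families}\label{sec:fan}

Call a pair $(D,t)$ \emph{admissible} if either $D\ge3$ and $t=D-1$,
or $D$ is a positive multiple of $4$ and $t=D/2+2$.

\begin{lemma}\label{lem:fan}
Let $(D,t)$ be admissible. Each pair $(j,a)\in[D]\times[R]$ can be given
an interval on each of $t$ tracks so that
\textup{(i)} for $j\ne j'$, the intervals of $(j,a)$ and $(j',a')$ intersect on some track
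if and only if $a\ne a'$, and
\textup{(ii)} for each $j\neq D$, there is a track on which
the intervals of $(j,1),\dots,(j,R)$ have a common point.
\end{lemma}

\begin{proof}
A \emph{fan} has a left color $\ell$, a right color $r$, and a set of inner colors, all distinct.
It occupies a private segment of a track, which we identify with $[0,R+1]$. It assigns
$$
(\ell,a)\mapsto[0,a],\qquad
(r,a)\mapsto[a+1,R+1],\qquad
(j,a)\mapsto\Bigl\{a+\frac{j}{D+1}\Bigr\}\quad\text{for inner } j .
$$
For any color $j\neq\ell$ of the fan, $(\ell,a)$ meets $(j,b)$ exactly when $b<a$.
For any color $j\neq r$ of the fan, $(r,a)$ meets $(j,b)$ exactly when $b>a$.
Different inner colors never meet.
In particular, different colors with equal labels never meet.
So (i) holds for $j$ and $j'$ provided that one of them is the left color of a fan containing both,
and is also the right color of a fan containing both.
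Property (ii) holds for every color that is the left color of some fan.

For $t=D-1$, let track $i$ carry a single fan with left color $i$,
right color $(i\bmod(D-1))+1$, and all other colors inner.
Every color other than $D$ is once a left color and once a right color, as required.

For $D=4h$, split the colors into pairs $P_0,\dots,P_{2h-1}$, indexed modulo $2h$.
A \emph{double fan} $(P;S)$ consists of two fans on two different tracks.
Both have inner colors $S$,
and the two colors of $P$ are left and right in one fan and right and left in the other.
For each $i=0,\dots,h-1$, use two tracks to carry the double fans
$$
(P_i;\ P_{i+1}\cup\dots\cup P_{i+h-1})
\qquad\text{and}\qquad
(P_{i+h};\ P_{i+h+1}\cup\dots\cup P_{i+2h-1}).
$$
Use two more tracks to carry the double fans $(P_i;P_{i+h})$ for $0\le i<h$.
Every color occurs in exactly one fan on each of the $2h+2$ tracks.
The first $2h$ tracks give (ii),
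and give (i) for colors whose pairs are equal or at cyclic distance less than $h$.
The last two tracks give (i) for cyclic distance $h$.
\end{proof}

\begin{lemma}\label{lem:family}
Let $k\ge2$ be a constant and let $(D,t)$ be admissible.
From a $(k,D)$-system $\Psi$ one can construct in polynomial time
a $kt$-track family $\F$ with $\alpha(\F)=\val(\Psi)$.
\end{lemma}

\begin{proof}
Give each group $t$ tracks.
On these tracks give each variable of the group a private copy of the construction
in Lemma~\ref{lem:fan}.
For the second group, exchange the roles of the colors $1$ and $D$,
so that every color has property (ii) in the first or the second group.

Create one item for each constraint and each satisfying assignment of its $k$ variables.
If the constraint has color $j$ and the assignment gives label $a$ to a variable,
then the item receives the $t$ intervals of $(j,a)$ in the copy belonging to that variable.
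Two items of the same constraint intersect by (ii).
Two different constraints with a common variable have different colors.
So by (i), items of different constraints intersect
exactly when they disagree on a common variable.
Independent sets therefore correspond to sets of simultaneously satisfied constraints.
\end{proof}

\subsection{Randomized reduction from games to $(2,D)$-systems}\label{sec:rand}

\begin{lemma}\label{lem:rand}
For all constants $D\ge3$ and $0<\epsilon\le1/12$,
it is NP-hard under randomized reductions to distinguish $(2,D)$-systems
of value at least $(1-\epsilon)DN$ from those of value at most $(2+6\epsilon)N$.
\end{lemma}

\begin{proof}
Take a game from (H2) with $R^\epsilon\ge\e^3D$, and let $N=|F|$.
For each vertex $z$ of degree $q_z$ create $q_z$ variables.
The two sides of the game give the two groups.
Independently for each color $j$ and vertex $z$,
choose a uniformly random bijection between the edges at $z$ and the variables of $z$.
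For each edge $f$ and color $j$, the constraint $(f,j)$ imposes the relation of $f$
on the two variables matched to $f$ in color $j$.
This is a $(2,D)$-system.
If the game has value at least $1-\epsilon$,
then copying its labeling satisfies at least $(1-\epsilon)DN$ constraints.

Suppose that the game has value at most $R^{\epsilon-1}$,
and fix an assignment of the $2N$ variables.
Label each vertex independently with the label of one of its variables, chosen uniformly,
and let $p_f$ be the probability that $f$ is then consistent.
We have $\sum_f p_f\le R^{\epsilon-1}N$.
When $i$ of $q$ variables are drawn without replacement,
each outcome has probability $(q-i)!/q!\le(\e/q)^i$,
which is $\e^i$ times its probability with replacement.
Hence a fixed set $T$ of $s$ constraints is entirely satisfied
with probability at most $\e^{2s}\prod_{(f,j)\in T}p_f$.
Let $s=\lceil(2+6\epsilon)N\rceil$.
Summing over $T$, the assignment satisfies $s$ or more constraints with probability at most
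$$
\frac{\e^{2s}}{s!}\bigl(DR^{\epsilon-1}N\bigr)^s
\le\bigl(\e^3DR^{\epsilon-1}\bigr)^s
\le R^{-(1-2\epsilon)s}
\le R^{-(2+\epsilon)N}.
$$
There are $R^{2N}$ assignments,
so the value exceeds $(2+6\epsilon)N$ with probability at most $R^{-\epsilon N}<1/20$.
\end{proof}

\subsection{Deterministic reduction from games to $(4,D)$-systems}\label{sec:det}

The union bound above ranges over assignments of the whole system.
We now replace it by a union bound inside a graph of constant size,
which can be found by exhaustive search.
The edges of this graph have types.
For a vertex set $U$, let $\ins(U)$ count the edges with both ends in $U$,
and let $\ins_Q(U)$ count those among them whose type is in $Q$.

\begin{lemma}\label{lem:gadget}
Let $0<\epsilon\le1$, and let $\eta>0$ satisfy $2\e\,3^D\eta^{\epsilon/2}\le1/8$.
Let $q\ge1$ and $M\ge q^2$ be integers, and put $m=qM$.
There is a bipartite multigraph with $m$ vertices on each side,
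whose edges have colors in $[D]$ and types in $[q]$, such that
each color forms a perfect matching with $M$ edges of each type, and
\begin{equation}\label{eq:gadget}
\ins(U)+\ins_Q(U)\le(1+2\epsilon)|U|+2Dm\,(|Q|/q)^{1+\epsilon}
\end{equation}
for every $Q\subseteq[q]$ and every set $U$ of at most $\eta m$ vertices.
\end{lemma}

\begin{proof}
Independently for each color, choose a uniformly random perfect matching,
and distribute the types uniformly at random among its edges, $M$ of each.
Fix $Q$ and an integer $u$ with $1\le u\le\eta m$. Put $\rho=|Q|/q$ and $\theta=u/m<1$.
Suppose that a set $U$ of size $u$ violates~\eqref{eq:gadget},
and write $s=\ins(U)$ and $s'=\ins_Q(U)$.
Then $s+s'>(1+2\epsilon)u$.
Since $s+s'\le2Du$, also $\theta>\rho^{1+\epsilon}$.

Describe the violation by giving $U$ and stating,
for each left vertex of $U$ and each color,
whether the corresponding edge is counted in neither of $s$ and $s'$, in $s$ only, or in both.
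There are at most $(2\e/\theta)^u\,3^{Du}$ descriptions.
A description requires $s$ specified edges to end in $U$,
and $s'$ specified edges to have their types in $Q$.
This has probability at most
$$
\theta^s\rho^{s'}\le\theta^{(s+s')/(1+\epsilon)}\le\theta^{(1+\epsilon/2)u}.
$$
So a violation with the given $Q$ and $u$ has probability at most
$(2\e\,3^D\theta^{\epsilon/2})^u\le8^{-u}$.
If $Q\ne\emptyset$, a violation needs $u>\rho^{1+\epsilon}m\ge m/q^2\ge q$.
Thus at most $2^u$ sets $Q$ are relevant for each $u$,
and the total probability of a violation is at most $\sum_{u\ge1}4^{-u}<1$.
\end{proof}

\begin{lemma}\label{lem:det}
For all constants $D\ge3$ and $0<\epsilon\le1/12$,
it is NP-hard to distinguish $(4,D)$-systems
of value at least $(1-\epsilon)DN$ from those of value at most $(2+6\epsilon)N$.
\end{lemma}

\begin{proof}
Fix $\eta$ as in Lemma~\ref{lem:gadget}, and then $\gamma\in(0,\epsilon]$ so small that
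\begin{equation}\label{eq:gamma}
\frac{4D\gamma}{\eta^2}+\frac{8D}{\eta}\Bigl(\frac{2\gamma}{\eta}\Bigr)^{\epsilon}\le2\epsilon .
\end{equation}
Take a game from (H3) without isolated vertices, and put $M=C^2$ and $N=M|F|$.
For each vertex $z$, of degree $q_z$,
find a graph $H_z$ as in Lemma~\ref{lem:gadget}
with $m_z=q_zM$ vertices on each side, whose types are the game edges at $z$.
Note that $\sum_z m_z=2N$.

The variables are the vertices of all the graphs $H_z$.
The side of $z$ in the game and the side of the vertex in $H_z$
divide them into four groups of size $N$.
For each game edge $f=zz'$ and each color $j$,
pair the $M$ edges of type $f$ and color $j$ in $H_z$ with those in $H_{z'}$.
Each such pair gives a constraint of color $j$ on its four endpoints.
The constraint requires the two endpoints in $H_z$ to have a common label $a$,
the two endpoints in $H_{z'}$ to have a common label $a'$,
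and $a,a'$ to be consistent on $f$.
This is a $(4,D)$-system.
If the game has value at least $1-\gamma$,
then copying its labeling satisfies at least $(1-\epsilon)DN$ constraints.

Suppose that the game has value at most $\gamma$, and fix an assignment.
Let $U_{z,a}$ be the set of vertices of $H_z$ with label $a$.
Call $a$ \emph{popular} at $z$ if $|U_{z,a}|>\eta m_z$.
At most $2/\eta$ labels are popular at any vertex.
Let $Q_{z,a}$ be the set of game edges $zz'$
on which the label $a$ at $z$ is consistent with some popular label at $z'$.
Put $\rho_{z,a}=|Q_{z,a}|/q_z$ and $\rho_z=\max_a\rho_{z,a}$.
Each popular label at $z'$ is consistent with at most two labels at $z$,
so $\sum_a\rho_{z,a}\le4/\eta$.

Give every vertex $z$ on one side of the game a label attaining $\rho_z$,
and give every vertex on the other side a random popular label, if it has one.
The expected number of consistent edges is at least $\frac\eta2\sum q_z\rho_z$,
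summed over the first side, and it is at most $\gamma|F|$.
Doing this for both sides gives $\sum_z m_z\rho_z\le2N\cdot2\gamma/\eta$.
By concavity,
\begin{equation}\label{eq:jensen}
\sum_z m_z\sum_a\rho_{z,a}^{1+\epsilon}
\le\frac4\eta\sum_z m_z\rho_z^{\epsilon}
\le\frac{8N}{\eta}\Bigl(\frac{2\gamma}{\eta}\Bigr)^{\epsilon}.
\end{equation}

Giving random popular labels to both sides shows that
at most $4\gamma|F|/\eta^2$ game edges have a consistent pair of popular labels.
So at most $4D\gamma N/\eta^2$ satisfied constraints have both $a$ and $a'$ popular.
Every other satisfied constraint contributes at least $2$ to the sum
$$
\Sigma=\sum_z\ \sum_{a\text{ not popular at }z}
\bigl(\ins(U_{z,a})+\ins_{Q_{z,a}}(U_{z,a})\bigr).
$$
Indeed, if neither label is popular, it is counted once at $z$ and once at $z'$.
If only $a'$ is popular, its game edge lies in $Q_{z,a}$, so it is counted twice at $z$;
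the remaining case is symmetric.
There are $4N$ variables, so \eqref{eq:gadget} and \eqref{eq:jensen} give
$$
\frac\Sigma2\le(2+4\epsilon)N+\frac{8DN}{\eta}\Bigl(\frac{2\gamma}{\eta}\Bigr)^{\epsilon}.
$$
By~\eqref{eq:gamma}, at most $(2+6\epsilon)N$ constraints are satisfied in all.
\end{proof}

\subsection{The lower bounds}\label{sec:bounds}

Let $(D,t)$ be admissible and let $d\ge kt+1$.
Adding $d-kt$ tracks of disjoint intervals to the family of Lemma~\ref{lem:family}
gives a separated $d$-track family.
Let $\epsilon$ tend to $0$ in Lemmas \ref{lem:rand} and~\ref{lem:det}, and apply Lemma~\ref{lem:copy}.
It follows that \msr{d} is NP-hard to approximate within any constant less than $D/2$,
under randomized reductions if $k=2$, and under deterministic reductions if $k=4$.

For $k=2$ and $d\ge9$, take $D=4\lfloor(d-5)/4\rfloor$ and $t=D/2+2$. Then $D/2\ge d/2-4$.
For $k=2$ and odd $d\ge5$, we may instead take $D=(d+1)/2$ and $t=D-1$.
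For $k=4$ and $d\ge17$, take $D=4\lfloor(d-9)/8\rfloor$ and $t=D/2+2$. Then $D/2\ge d/4-4$.
For smaller $d$ the bounds $d/2-4$ and $d/4-4$ are vacuous.
Theorem~\ref{thm:hard} is proved.

\section{A polynomial-time $(\frac12+\epsilon)d$-approximation for \msr{d}}\label{sec:alg}

Fix an integer $L\ge2$, and in this section put
$$
\epsilon=1/L,\qquad K=2^{3L+4}L^2,\qquad \Delta=2d+4 .
$$
We assume $\Delta\ge K$ and obtain the ratio $(\frac12+O(\epsilon))d$.
Theorem~\ref{thm:alg} follows by rescaling $\epsilon$.
Markers missing from some map are deleted in advance.

\subsection{The linear program}

Let $V$ be the set of pairs of markers that form a strip when all other markers are deleted.
Each pair spans a closed interval in each map.
Write $u\sim v$ if the intervals of $u$ and $v$ intersect in some map;
in particular $v\sim v$.
Let $N[v]=\{u:u\sim v\}$ and $N[B]=\bigcup_{v\in B}N[v]$.
A set is independent if no two distinct members are related by $\sim$.
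The markers of an independent set $I$ form a solution of total strip length $2|I|$.

The program has a variable $x_u\ge0$ for each $u\in V$,
and a variable $y_{v,J}\ge0$ for each $v\in V$
and each independent set $J\subseteq N[v]$ with $|J|\le K$.
Writing $x(W)=\sum_{u\in W}x_u$, it maximizes $x(V)$ subject to
\begin{align}
\sum_{u\text{ spans }g}x_u&\le1 &&\text{for each gap $g$ of each map,}\label{eq:lp1}\\
\sum_{J\ni u}y_{v,J}&=x_u &&\text{for each $v\in V$ and $u\in N[v]$,}\label{eq:lp2}\\
\sum_{J}y_{v,J}&\le2+x(N[v])/K &&\text{for each $v\in V$.}\label{eq:lp3}
\end{align}
Its size is polynomial in the input, with an exponent depending only on $L$.
For $W\subseteq V$ let $E(W)=\sum x_ux_v$,
summed over the ordered pairs $(u,v)\in W^2$ with $u\sim v$, including $u=v$.

\begin{lemma}\label{lem:lp}
The optimum of the program is at least $\opt/2$,
where $\opt$ is the maximum total strip length.
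Every feasible solution has $x_u\le1$ for all $u$,
and $E(W)\le\Delta\,x(W)$ for all $W\subseteq V$.
\end{lemma}

\begin{proof}
Let $x$ be the indicator vector of the set $O$ of adjacencies of an optimal solution.
Then $x(V)\ge\opt/2$ and \eqref{eq:lp1} holds.
Two distinct members of $O$ intersect only if they are consecutive in a strip,
so $O$ is the disjoint union of two independent sets $O_1$ and $O_2$.
For each $v$, cut $O_i\cap N[v]$ into $\lceil|O_i\cap N[v]|/K\rceil$ pieces of size at most $K$.
Setting $y_{v,J}=1$ for these pieces satisfies \eqref{eq:lp2} and~\eqref{eq:lp3}.

Now let $x$ be feasible. Every pair spans a gap, so $x_u\le1$.
A pair containing a given marker spans one of the two gaps next to it in the first map.
Hence the pairs sharing a marker with $u$ have total weight at most $4$.
If $u\sim v$ and they share no marker,
then in some map one of them spans the leftmost gap of the other.
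By~\eqref{eq:lp1}, such ordered pairs contribute at most $2d\,x(W)$ to $E(W)$.
\end{proof}

\subsection{Finding a cheap independent set}

Fix an optimal solution of the program, and let
$$
W_0=\{v\in V:\ x_v>0,\ x(N[v])\le L\Delta\}.
$$
Since $\sum_vx_v\,x(N[v])=E(V)\le\Delta\,x(V)$, we have $x(W_0)\ge(1-\epsilon)x(V)$.
Relative to a nonempty set $W\subseteq W_0$, define
$$
\deg u=x(N[u]\cap W),\qquad \delta=\frac{E(W)}{x(W)}\le\Delta,\qquad \Lambda=(1+\epsilon)\delta ,
$$
and for $T\subseteq W$ define
$$
\cost(T)=2\sum_{a\in T}x_a(\Lambda-\deg a)+E(T).
$$

\begin{lemma}\label{lem:cheap}
Suppose that $\delta>4^{-L-1}\Delta$ and that $\deg u\le\Lambda$ for all $u\in W$.
Then there is an independent set $B\subseteq W$ with $1\le|B|\le K$ and
$\cost(N[B]\cap W)\le(\frac14+11\epsilon)\Lambda^2|B|$.
\end{lemma}

\begin{proof}
All vertices in this proof range over $W$, and $E=E(W)$.
Given $v$, a set $J$ with a variable $y_{v,J}$, and a number $p\in\{2^{-1},\dots,2^{-L}\}$,
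let $B$ contain each member of $J\cap W$ independently with probability $p$.
Put $T=N[B]\cap W$.
For a quantity $X$ depending on $v$ and $B$, define
$$
\langle X\rangle=\sum_{v}x_v\sum_Jy_{v,J}\cdot\frac1L\sum_p\frac{\mathbb{E}[X]}{p}.
$$
By~\eqref{eq:lp2}, for any function $g$,
\begin{equation}\label{eq:avg}
\Bigl\langle\sum_{u\in B}g(v,u)\Bigr\rangle=\sum_{v\sim u}x_vx_u\,g(v,u).
\end{equation}
In particular $\langle|B|\rangle=E>0$.
The empty set has cost $0$, so it suffices to prove
$\langle\cost(T)\rangle\le(\frac14+11\epsilon)\Lambda^2E$.

The first term of $\cost(T)$ is at most $2\sum_{u\in B}\sum_{a\sim u}x_a(\Lambda-\deg a)$.
By~\eqref{eq:avg} and the degree bound, its contribution is at most
$$
2\Lambda^2\sum_ax_a(\Lambda-\deg a)=2\Lambda^2\bigl(\Lambda\,x(W)-E\bigr)=2\epsilon\Lambda^2E .
$$
The second term $E(T)$ sums $x_ax_b$ over the ordered pairs $a\sim b$ in $T$.
We cover these pairs by three classes.

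\emph{1. Pairs with $a\sim v$ or $b\sim v$.}
Their total weight is at most $2\Lambda^2$.
By~\eqref{eq:lp3} and the choice of $W_0$,
we have $\sum_Jy_{v,J}\le2+L\Delta/K\le2L\Delta/K$. Hence
$$
\langle1\rangle\le2^L\,x(W)\,\frac{2L\Delta}{K}
=\frac\epsilon2\,4^{-L-1}\Delta\,x(W)\le\frac{\epsilon E}2 ,
$$
and this class contributes at most $\epsilon\Lambda^2E$.

\emph{2. Pairs with $a\not\sim v$ such that $a\sim u\sim b$ for some $u\in B$.}
Let $c(u,a)=x(N[u]\cap N[a]\cap W)$.
The total weight of this class is at most
$\sum_{u\in B}\sum_{a\sim u,\,a\not\sim v}x_a\,c(u,a)$.
Apply~\eqref{eq:avg} and sum over $v$ first.
The vertices $v$ with $v\sim u$ and $v\not\sim a$ have weight $\deg u-c(u,a)$,
so the contribution is at most
$$
\sum_{u\sim a}x_ux_a\,c(u,a)\bigl(\deg u-c(u,a)\bigr)\le\frac{\Lambda^2}{4}E .
$$

\emph{3. Pairs with $a\sim u$ and $b\sim u'$ for two distinct $u,u'\in B$.}
Let $n_a=|J\cap W\cap N[a]|$. A pair $(a,b)$ is in this class with probability at most
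$$
\min(1,p^2n_an_b)\le\min(1,p^2n_a^2)+\min(1,p^2n_b^2).
$$
So the expected weight of the class, divided by $p$,
is at most $2\Lambda\sum_ax_a\min(1/p,\,p\,n_a^2)$.
Splitting the values of $p$ at $1/n_a$ and summing two geometric series gives
$\sum_p\min(1/p,\,p\,n_a^2)\le4n_a$.
The average over the $L$ values of $p$ is therefore at most
$$
8\epsilon\Lambda\sum_ax_an_a=8\epsilon\Lambda\sum_{u\in J\cap W}\deg u\le8\epsilon\Lambda^2|J\cap W| .
$$
Since $\sum_vx_v\sum_Jy_{v,J}|J\cap W|=E$, this class contributes at most $8\epsilon\Lambda^2E$.

The four contributions add up to $(\frac14+11\epsilon)\Lambda^2E$.
\end{proof}

\subsection{The rounding algorithm}

Start with $W=W_0$ and $I=\emptyset$.
While $W$ is nonempty, perform the first of the following steps that applies.
\begin{enumerate}
\item
If $\delta\le4^{-L-1}\Delta$, finish greedily:
until $W$ is empty, add a vertex $v\in W$ of minimum current degree to $I$
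and remove $N[v]$ from $W$.
\item
If some $u\in W$ has $\deg u>\Lambda$, remove $u$ from $W$.
\item
Find a set $B$ as in Lemma~\ref{lem:cheap} by exhaustive search,
add it to $I$, and remove $N[B]$ from $W$.
\end{enumerate}
Every step shrinks $W$, so the running time is polynomial. The output $I$ is independent.

\begin{lemma}\label{lem:round}
Let $\lambda=(1+\epsilon)^2(\frac14+11\epsilon)$.
Then $|I|\ge(1-\epsilon)\,x(V)/(\lambda\Delta)$.
\end{lemma}

\begin{proof}
Put $\beta=1/(1+\epsilon)$, so that $1-\beta=1/(L+1)$.
Define $\Phi(\emptyset)=0$ and otherwise
$$
\Phi(W)=\frac{x(W)^{1+\beta}}{E(W)^{\beta}\Delta^{1-\beta}}
=\frac{x(W)}{\delta}\Bigl(\frac\delta\Delta\Bigr)^{1-\beta}.
$$
Since $\delta\le\Delta$, we have $\Phi(W_0)\ge x(W_0)/\Delta\ge(1-\epsilon)x(V)/\Delta$.
It suffices to show that each step decreases $\Phi(W)$
by at most $\lambda$ times the number of vertices that it adds to $I$.

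For step~1 we use the standard greedy proof of Tur\'an's bound.
Charge $x_u/\deg u$ to each vertex $u$, with degrees measured at the start of the step.
Degrees only decrease, and the chosen vertex has minimum current degree,
so each greedy choice removes a total charge of at most $1$.
By the Cauchy--Schwarz inequality, the number of choices is at least
$\sum_{u\in W}x_u/\deg u\ge x(W)/\delta$.
This is at least $4\Phi(W)$ because $(\delta/\Delta)^{1-\beta}\le1/4$,
and $4\Phi(W)\ge\Phi(W)/\lambda$.

For the other steps, let $T$ be the removed set and let $W'=W\setminus T$.
The weighted inequality of arithmetic and geometric means gives
$$
\Delta^{1-\beta}\,\Phi(W')\ge(1+\beta)\,\delta^{-\beta}x(W')-\beta\,\delta^{-1-\beta}E(W'),
$$
with equality if $W'$ is replaced by $W$.
We have $E(W)-E(W')=2\sum_{a\in T}x_a\deg a-E(T)$ and $(1+\beta)/\beta=2+\epsilon$.
Therefore
\begin{equation}\label{eq:drop}
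\Phi(W)-\Phi(W')\le\frac{\beta}{\delta^2}\Bigl(\frac\delta\Delta\Bigr)^{1-\beta}
\Bigl[\,\sum_{a\in T}x_a\bigl((2+\epsilon)\delta-2\deg a\bigr)+E(T)\Bigr].
\end{equation}
The factor in front of the bracket is positive and at most $\delta^{-2}$.
In step~2 we have $T=\{u\}$ and $\delta>4^{-L-1}K\ge L$.
So the bracket is at most $x_u(x_u-\epsilon\delta)\le0$, and $\Phi$ does not decrease.
In step~3 the bracket is at most $\cost(T)$.
So $\Phi$ decreases by at most $(\frac14+11\epsilon)\Lambda^2|B|/\delta^2=\lambda|B|$.
\end{proof}

By Lemmas \ref{lem:lp} and~\ref{lem:round},
the markers of $I$ form a solution of total strip length
$2|I|\ge(1-\epsilon)\,\opt/(\lambda\Delta)$.
The approximation ratio is at most
$\lambda(2d+4)/(1-\epsilon)=(\frac12+O(\epsilon))d$.
The condition $\Delta\ge K$ holds once $d\ge K=2^{O(1/\epsilon)}$.
Theorem~\ref{thm:alg} is proved.

\section{Results for $d$-interval graphs}\label{sec:more}

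A $d$-interval is a union of $d$ closed intervals on one line.
Placing the tracks side by side turns a $d$-track family into a family of $d$-intervals.
The lower bounds in Theorem~\ref{thm:int} are thus contained in Section~\ref{sec:bounds},
where we simply omit Lemma~\ref{lem:copy}.

For the upper bound, let $V$ be the given family of $d$-intervals and let $\sim$ denote intersection.
Replace~\eqref{eq:lp1} by the constraints that, for each left endpoint,
the members of $V$ containing it have total weight at most~$1$.
The indicator vector of a maximum independent set is feasible as in Lemma~\ref{lem:lp}.
If $u\sim v$, then one of them contains one of the $d$ left endpoints of the other.
Hence $E(W)\le2d\,x(W)$ for all $W$, as in~\cite{BHN06}.
Lemmas \ref{lem:cheap} and~\ref{lem:round} use only this bound,
the bound $x_u\le1$, and the constraints \eqref{eq:lp2} and~\eqref{eq:lp3}.
They therefore give the ratio $(\frac12+O(\epsilon))d$ again, which proves Theorem~\ref{thm:int}.

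\section{Concluding remarks}\label{sec:remarks}

Theorems \ref{thm:hard} and~\ref{thm:alg} fix the leading constant for \msr{d}
under the assumption $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
Assuming only $\mathrm{P}\ne\mathrm{NP}$, the constant lies between $1/4$ and $1/2$.
A deterministic proof of Lemma~\ref{lem:rand} would close this gap.

Our algorithm improves on the ratio $2d$ only for large $d$,
and the degree of its running time is large.
For \msr{2}, the range between $1.00325$ and $4$ remains open.
The intended strips of Section~\ref{sec:large} skip many markers,
so that reduction says nothing about the variants of~\cite{BFJR12,Ji09} with bounded gaps.
Finally, we do not know whether the ratio $(\frac12+o(1))d$
can be achieved in $d$-interval graphs with arbitrary weights.

\end{document}
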